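# Entropy equals drift for random mapping classes: a correction and a length–area proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Masai's theorem states that the topological entropy of a non-elementary random walk on a mapping class group, with finite first moment, equals its Teichmüller drift. We show that the definition of entropy in this statement needs a correction, because read literally it always gives zero. There are two natural corrections: separate orbits in the universal cover, or impose a first moment condition on the representing diffeomorphisms. We prove the theorem for both, under the original hypotheses. One length–area estimate and the law of large numbers replace the boundary theory, geodesic tracking, Markov partitions and random subshifts of the original argument.

## 1. Introduction

### Setting

Let $S$ be a closed oriented surface of genus at least two. Fix a hyperbolic structure $X$, so that $S=\mathbb H^2/\Gamma$. Write $\pi$ for the covering map, $d$ for the distance in $\mathbb H^2$, and $F$ for a compact fundamental polygon. Let $\ell(\alpha)$ be the length of the closed geodesic homotopic to a curve $\alpha$.

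For $f\in\mathrm{Diff}^+(S)$, let $K(f)$ be the maximal dilatation, that is, the largest ratio of the two singular values of $Df$. Put $\kappa(f)=\frac12\log K(f)$. Then
$$\kappa(f^{-1})=\kappa(f),\qquad \kappa(ff')\le\kappa(f)+\kappa(f').$$

For $g\in\mathrm{MCG}(S)$ put $|g|=d_{\mathcal T}(X,gX)$, where $d_{\mathcal T}$ is the Teichmüller metric. Let $\mu$ be a probability measure on $\mathrm{MCG}(S)$ with finite first moment: $\sum_g\mu(g)|g|<\infty$. The random walk is $\omega_n=g_1\cdots g_n$, where the $g_i$ are independent with law $\mu$. By Kingman's subadditive ergodic theorem, the *drift*
$$L=\lim_{n\to\infty}\frac{\mathbb E|\omega_n|}{n}$$
is also the almost sure limit of $|\omega_n|/n$. The drift $L_a$ for Thurston's asymmetric metric $d_a$ is defined in the same way. We call $\mu$ *non-elementary* if its support generates a non-elementary subgroup.

A *representative* of $\omega$ is a sequence $\mathbf w=(w_n)_{n\ge0}$ in $\mathrm{Diff}^+(S)$ with $w_0=\mathrm{id}$ and $w_n$ in the class $\omega_n$. For an open cover $\mathcal A$ of $S$, let $N_n(\mathcal A)$ be the least size of a subcover of $\bigvee_{k<n}w_k\mathcal A$. Following [Mas, Definition 2.3], set
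$$h(\mathbf w)=\sup_{\mathcal A}\ \limsup_{n\to\infty}\frac1n\log N_n(\mathcal A).$$
Sample paths in [Mas] are two-sided, but negative times do not enter these definitions.

### Previous results

For a pseudo-Anosov map, entropy equals Teichmüller translation length, by work of Thurston and Bers; see [FLP, FM].

For non-elementary $\mu$, Karlsson [Kar] proved that, almost surely, $\ell(\omega_n^{-1}\alpha)^{1/n}\to\lambda$ for every essential simple closed curve $\alpha$, where $\log\lambda=L_a$. A theorem of Choi and Rafi [CR] gives $L_a=L$.

Masai's theorem [Mas, Theorem 1.1] adds entropy to this list. It asserts that $\inf_{\mathbf w}h(\mathbf w)=L$ almost surely, the infimum being over all representatives. The lower bound is referred to the argument for a single map in [FLP]. The upper bound occupies Sections 3 and 4 of [Mas]. It uses the Kaimanovich–Masur convergence theorem, Tiozzo's tracking theorem, and results of Klarreich and Maher on the curve graph to build semi-Markov partitions and a random subshift of finite type. I know of no other proof.

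### What is new

The literal statement cannot be proved, because it is false.

**Proposition 1.** *Every sequence $\omega$ has a representative with $h(\mathbf w)=0$.*

On the other hand, $L>0$ for non-elementary $\mu$. Indeed, the walk has positive drift in the curve graph [MT], and the projection from Teichmüller space to that graph is coarsely Lipschitz [MM].

The cause is that the steps $w_k^{-1}w_{k+1}$ of an arbitrary representative have no common modulus of continuity. Two orbits can then stay close in $S$ while their lifts separate. Either of the following changes removes the problem.

**First correction: keep all representatives and separate orbits in $\mathbb H^2$.** Let $f_k$ be a lift of $w_k^{-1}$ to $\mathbb H^2$, with $f_0=\mathrm{id}$, and put
$$d_n(x,y)=\max_{0\le k<n}d(f_kx,f_ky).$$
This metric is $\Gamma$-invariant and independent of the lifts. Let $M_n(\varepsilon)$ be the least number of sets of $d_n$-diameter at most $\varepsilon$ that cover $F$. Define
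$$\tilde h(\mathbf w)=\lim_{\varepsilon\to0}\ \limsup_{n\to\infty}\frac1n\log M_n(\varepsilon).$$
This is Bowen's definition of entropy [B1], applied to the lifted maps.

**Second correction: keep $h$ and control the steps.** Put $a_k=\kappa(w_k^{-1}w_{k+1})$. Call $\mathbf w$ *tame* if
$$\lim_{R\to\infty}\ \limsup_{n\to\infty}\frac1n\sum_{k<n,\ a_k>R}a_k=0.$$
This is a pathwise first moment condition. It holds if the $a_k$ are bounded. By Birkhoff's theorem, it holds almost surely if they are stationary with finite mean.

For the iterates $w_n=f^{-n}$ of one diffeomorphism, neither correction changes anything. The sequence is tame, and $\tilde h(\mathbf w)=h(\mathbf w)=h_{\rm top}(f)$ by Lemma 5 below.

**Theorem 2.** *Let $\mu$ have finite first moment. For almost every $\omega$:*

*(a) $\displaystyle\min_{\mathbf w}\tilde h(\mathbf w)=L$, where the minimum is over all representatives and is attained;*

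*(b) $\displaystyle\inf_{\mathbf w\ \mathrm{tame}}h(\mathbf w)=L$.*

*Write $h(\omega)$ for the common value of the two corrected entropies. If $\mu$ is also non-elementary, then almost surely*
$$L_a=\log\lambda=h(\omega)=L,$$
*and these numbers do not depend on $\omega$.*

Sections 2 and 3 prove (a). Section 4 deduces (b). Section 5 proves Proposition 1 and is independent of the rest. Since $h\le\tilde h$ always holds, the minimiser in (a) has $h(\mathbf w)\le L$, which is the goal of Sections 3 and 4 of [Mas].

### Tools and credit

Besides Kingman's theorem, the strong law of large numbers and the coarea formula, we use three deterministic facts. None of them concerns entropy.

**(T)** *Every class $g$ contains a diffeomorphism $s(g)$ with $\kappa(s(g))\le|g|+1$.* This is Teichmüller's theorem followed by a routine smoothing, recalled in the appendix.

**(CR)** *There are a finite set $\mathcal M$ of essential simple closed curves and a constant $c$ such that, for all $g$, the numbers*
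$$|g|,\qquad d_a(X,gX),\qquad \log\max_{\alpha\in\mathcal M}\ell(g^{-1}\alpha)$$
*differ by at most $c$.* This is [CR, Theorem B] for the points $X$ and $gX$, with $\mathcal M$ a short marking of $X$. That theorem is stated for the symmetrisation of $d_a$, but $d_a$ lies between two of the quantities it compares.

**(M)** *For each $K$, the $K$-quasiconformal homeomorphisms of $\mathbb H^2$ are uniformly equicontinuous for $d$.* This follows, after composing with isometries, from Mori's inequality $|\phi(z)|\le16|z|^{1/K}$ for such maps of the unit disc fixing $0$ [A, Chapter III]. We use it only for (b).

Karlsson's theorem serves only to define $\lambda$ and identify $\log\lambda$ with $L_a$, as it does in [Mas].

Bounding entropy by the volume of an iterated graph is Gromov's idea [G]; see [KOPS] for quasiregular maps. Kwakkel and Markovic [KM] relate entropy to dilatation for a single surface diffeomorphism. The point of Lemma 3 is that it has the sharp exponent, with a constant independent of the maps. The lower bound is the classical argument of Manning [Man] and Bowen [B2], also found in [FLP, Exposé 10]. The role of equicontinuity in the entropy of sequences of maps goes back to Kolyada and Snoha [KS].

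## 2. The length–area estimate

**Lemma 3.** *For $0<\varepsilon\le1$ there is a constant $C=C(X,F,\varepsilon)$ such that, for all $n\ge1$ and all $w_0=\mathrm{id},w_1,\dots,w_{n-1}\in\mathrm{Diff}^+(S)$,*
$$M_n(\varepsilon)\le C\,n\,\exp\Big(\max_{j,k<n}\kappa(w_j^{-1}w_k)\Big).$$

*Proof.* Put $K=\max_{j,k<n}K(w_j^{-1}w_k)$. Let $\rho$ be the hyperbolic metric tensor, and consider the $\Gamma$-invariant Riemannian metric
$$G=\sum_{k<n}f_k^*\rho$$
on $\mathbb H^2$. Each $f_k$ is $1$-Lipschitz from $G$ to $\rho$.

*Step 1: $\operatorname{area}_G(F)\le n\sqrt K\operatorname{area}(S)$.*

At a given point, let $D_k$ be the matrix of $Df_k$ in oriented $\rho$-orthonormal frames. Put $J_k=\det D_k$ and $G_k=D_k^{\mathsf T}D_k$, so that $G=\sum_kG_k$. The adjugate is linear on $2\times2$ matrices, and $\operatorname{adj}G_j=J_j^2G_j^{-1}$. Hence
$$\det G=\tfrac12\operatorname{tr}(G\operatorname{adj}G)=\tfrac12\sum_{j,k}J_j^2\operatorname{tr}(G_kG_j^{-1}).$$
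If $\sigma_1\ge\sigma_2$ are the singular values of $D_kD_j^{-1}$, then $\sigma_1\le K\sigma_2$, and
$$\operatorname{tr}(G_kG_j^{-1})=\sigma_1^2+\sigma_2^2\le2K\sigma_1\sigma_2=2KJ_k/J_j.$$
Thus $\sqrt{\det G}\le\sqrt K\sum_kJ_k$. Each $J_k$ is the Jacobian of a diffeomorphism of $S$, so its integral over $F$ is $\operatorname{area}(S)$.

*Step 2: every open $d_n$-ball of radius $r$ has $G$-area at least $r^2/2$.*

Let $x$ be the centre and put $u=d_n(x,\cdot)$. This function is $1$-Lipschitz for $G$. We claim that for each $t>0$ the level set $\{u=t\}$ has $G$-length at least $t$. Here length means one-dimensional Hausdorff measure.

Let $V$ be the component of $\{u<t\}$ containing $x$. It is open, and it is bounded because $f_0=\mathrm{id}$. So $\partial V$ is nonempty, and $u=t$ on $\partial V$. Choose $y\in\partial V$ and $k<n$ with $d(f_kx,f_ky)=t$. Let $\Pi$ be the orthogonal projection of $\mathbb H^2$ onto the geodesic through $f_kx$ and $f_ky$. It is $1$-Lipschitz.

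The connected set $\Pi(f_kV)$ contains $f_kx$ and accumulates at $f_ky$, so it contains the segment $[f_kx,f_ky)$. The fibre of $\Pi$ over a point of this segment is a complete geodesic meeting the bounded set $f_kV$. It therefore also meets $\partial(f_kV)=f_k(\partial V)$.

So the image of $\{u=t\}$ under the $1$-Lipschitz map $\Pi f_k$ contains a segment of length $t$, which proves the claim. By the coarea formula,
$$\operatorname{area}_G\{u<r\}\ \ge\ \int_0^r\operatorname{length}_G\{u=t\}\,dt\ \ge\ r^2/2.$$

*Step 3: packing.*

Suppose that $p$ points of $F$ have pairwise $d_n$-distances at least $\varepsilon/2$. Their open $d_n$-balls of radius $\varepsilon/4$ are disjoint. These balls lie in the hyperbolic $1$-neighbourhood of $F$, which is covered by a fixed number $c_0$ of translates of $F$. Steps 1 and 2 give
$$p\,\varepsilon^2/32\le c_0\,n\sqrt K\operatorname{area}(S).$$
When $p$ is maximal, the $d_n$-balls of radius $\varepsilon/2$ about the points cover $F$. Hence $M_n(\varepsilon)\le p$. ∎

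## 3. Proof of Theorem 2(a)

### Lower bound

Let $\mathbf w$ be any representative and let $\alpha\in\mathcal M$. Lift the closed geodesic $\alpha$ to a segment $I$ from $x$ to $\gamma x$, with $\gamma\in\Gamma$. Let $c_\alpha$ be the number of translates of $F$ meeting $I$.

The connected set $f_nI$ is covered by $c_\alpha M_{n+1}(1)$ sets of diameter at most $1$, so its diameter is at most $c_\alpha M_{n+1}(1)$. The geodesic segment joining its endpoints projects to a loop in the class $\omega_n^{-1}\alpha$. Therefore
$$\ell(\omega_n^{-1}\alpha)\le c_\alpha M_{n+1}(1).$$
By (CR), $|\omega_n|\le\log M_{n+1}(1)+O(1)$. So whenever $|\omega_n|/n\to L$,
$$\tilde h(\mathbf w)\ge L\quad\text{for every representative }\mathbf w.\tag{1}$$

### Upper bound

We cut time into blocks and use a nearly extremal map on each block. Put $\|g\|=|g|+1$, which is subadditive, and fix the maps $s(g)$ from (T). Given integers $0=t_0<t_1<\cdots$ with $t_{i+1}/t_i\to1$, define a representative by $w_0=\mathrm{id}$ and
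$$w_n=w_{t_i}\,s(\omega_{t_i}^{-1}\omega_n)\qquad(t_i<n\le t_{i+1}).\tag{2}$$

**Lemma 4.** *If $q\ge1$ divides all but finitely many $t_i$, then almost surely $\tilde h(\mathbf w)\le\mathbb E\|\omega_q\|/q$.*

*Proof.* Put
$$Y_i=\|\omega_{t_i}^{-1}\omega_{t_{i+1}}\|,\qquad Z_i=\sum_{t_i<l\le t_{i+1}}\|g_l\|.$$
By (2) and (T),
$$\kappa(w_{t_i}^{-1}w_{t_{i+1}})\le Y_i,\qquad\kappa(w_{t_i}^{-1}w_n)\le Z_i\quad(t_i\le n\le t_{i+1}).\tag{3}$$
To pass from time $j$ to time $k$, go back to the start of the block of $j$, cross whole blocks, and then advance to $k$. This gives
$$\max_{j,k<t_m}\kappa(w_j^{-1}w_k)\le\sum_{i<m}Y_i+2\max_{i<m}Z_i.$$

By the strong law of large numbers,
$$Z_i=(t_{i+1}-t_i)\,\mathbb E\|g_1\|+o(t_{i+1})=o(t_{i+1}).$$
So $\max_{i<m}Z_i=o(t_m)$. Next, cut all but finitely many blocks into pieces of length $q$. Subadditivity and the strong law give
$$\sum_{i<m}Y_i\le O(1)+\sum_{0\le l<t_m/q}\|\omega_{lq}^{-1}\omega_{(l+1)q}\|=\frac{t_m}{q}\,\mathbb E\|\omega_q\|+o(t_m).$$

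For $t_{m-1}<n\le t_m$ we have $t_m/n\to1$. Lemma 3 now gives $\log M_n(\varepsilon)\le n\,\mathbb E\|\omega_q\|/q+o(n)$ for every $\varepsilon\in(0,1]$. ∎

Take as the $t_i$ the number $0$ together with, for each $j\ge0$, the multiples of $2^j$ in $[4^j,4^{j+1})$. Then $t_{i+1}/t_i\to1$, and Lemma 4 applies to every power of two $q$. Since $\mathbb E\|\omega_q\|/q\to L$, this representative has $\tilde h(\mathbf w)\le L$ almost surely. Together with (1), this proves (a). ∎

## 4. Proof of Theorem 2(b)

**Lemma 5.** *Every representative satisfies $h(\mathbf w)\le\tilde h(\mathbf w)$. Equality holds if $\mathbf w$ is tame.*

*Proof.* Given $\mathcal A$, choose $\varepsilon$ so that every subset of $S$ of diameter at most $\varepsilon$ lies in a member of $\mathcal A$. A set of $d_n$-diameter at most $\varepsilon$ then projects into a member of $\bigvee_{k<n}w_k\mathcal A$. Hence $N_n(\mathcal A)\le M_n(\varepsilon)$, and $h\le\tilde h$.

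Now let $\mathbf w$ be tame. Fix $\varepsilon\in(0,1]$ so that every nontrivial element of $\Gamma$ moves every point by more than $2\varepsilon$. Then $\pi$ preserves distances that are at most $\varepsilon$. Fix $R\ge\log(2C)$, with $C$ from Lemma 3. Put $\phi_k=f_{k+1}f_k^{-1}$. Call $k$ *good* if $a_k\le R$, and *bad* otherwise.

- By (M), there is $\delta>0$ such that $d(x,y)\le\delta$ implies $d(\phi_kx,\phi_ky)\le\varepsilon$ for all good $k$. Let $\mathcal A$ be an open cover of $S$ by sets of diameter at most $\delta$.
- For bad $k$, apply Lemma 3 to the pair $(\mathrm{id},w_k^{-1}w_{k+1})$. It covers $F$ by at most $2Ce^{a_k}\le e^{2a_k}$ sets $Q$ such that $Q$ and $\phi_kQ$ have diameter at most $\varepsilon$. The sets $\pi Q$ form a cover $\mathcal Q_k$ of $S$.

Take a minimal subcover of $\bigvee_{k<n}w_k\mathcal A$, and join it with the covers $w_k\mathcal Q_k$ for all bad $k<n$. Let $E$ be a member of the resulting cover. We claim that
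$$\pi x,\pi y\in E\ \text{ and }\ d(x,y)\le\varepsilon\quad\Longrightarrow\quad d_n(x,y)\le\varepsilon.\tag{4}$$

Suppose inductively that $x'=f_kx$ and $y'=f_ky$ are within $\varepsilon$, where $k<n$. We show that $d(\phi_kx',\phi_ky')\le\varepsilon$.

If $k$ is good, then $\pi x'$ and $\pi y'$ lie in one member of $\mathcal A$. So $d(x',y')\le\delta$, which suffices.

If $k$ is bad, then $x'\in\gamma Q$ and $y'\in\gamma'Q$ for one of the sets $Q$ and some $\gamma,\gamma'\in\Gamma$. Both $y'$ and $\gamma\gamma'^{-1}y'$ are within $\varepsilon$ of $x'$, so $\gamma=\gamma'$. The set $\phi_k\gamma Q$ is a $\Gamma$-translate of $\phi_kQ$, so its diameter is at most $\varepsilon$. This proves (4).

Cover $F$ by $M_1(\varepsilon)$ sets of diameter at most $\varepsilon$, and intersect them with the sets $\pi^{-1}E$. By (4),
$$M_n(\varepsilon)\le M_1(\varepsilon)\,N_n(\mathcal A)\exp\Big(2\sum_{k<n,\ a_k>R}a_k\Big).$$
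Therefore
$$\limsup_n\frac1n\log M_n(\varepsilon)\le h(\mathbf w)+2\limsup_n\frac1n\sum_{k<n,\ a_k>R}a_k.$$
Let $R\to\infty$ and then $\varepsilon\to0$. ∎

By (1) and Lemma 5, almost surely every tame representative has $h(\mathbf w)\ge L$.

For the reverse inequality, use (2) with $t_i=iq$. The $Z_i$ are now independent, identically distributed and integrable. By (3), $a_k\le2Z_i$ for $t_i\le k<t_{i+1}$. The strong law gives, almost surely and for every integer $R$,
$$\limsup_n\frac1n\sum_{k<n,\ a_k>R}a_k\le\mathbb E\big[2Z_0\mathbf 1_{\{2Z_0>R\}}\big].$$
The right side tends to $0$ as $R\to\infty$, so this representative is tame. By Lemmas 4 and 5 it has $h(\mathbf w)\le\mathbb E\|\omega_q\|/q$. Letting $q\to\infty$ proves (b).

Finally, $L_a=L$ by (CR), and $\log\lambda=L_a$ for non-elementary $\mu$ by Karlsson's theorem. This completes the proof of Theorem 2. ∎

## 5. Proof of Proposition 1

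We choose $w_n^{-1}$ to crush everything outside a thin set $U_n$ into a small ball, and we arrange that each point lies in boundedly many $U_n$.

Let $b$ be twice the genus of $S$. Choose a chain $\alpha_1,\dots,\alpha_b$ of smooth simple closed curves: consecutive curves cross once transversally, and all other pairs are disjoint. The complement of any such chain is a dense open disc. Choose collars $\alpha_i\times(-1,1)$ so thin that, for every $t$, the curves $\alpha_i\times\{t\}$ again form a chain. For $n\ge1$ put
$$U_n=\bigcup_{i=1}^b\alpha_i\times\Big(\frac1{n+1},\frac1n\Big).$$
The intervals are pairwise disjoint, so each point of $S$ lies in at most $b$ of the sets $U_n$. Each $U_n$ contains a chain, so $S\setminus U_n$ is a compact subset of a dense open disc.

Fix $p\in S$, and let $B_n$ be the open ball of radius $1/n$ about $p$. Let $v_n$ be any diffeomorphism in the class $\omega_n$. The dense disc meets $v_nB_n$. Contracting inside the disc towards a point of the intersection gives a diffeomorphism $c_n$ of $S$, isotopic to the identity, with $c_n(S\setminus U_n)\subset v_nB_n$. Then $w_n=c_n^{-1}v_n$ represents $\omega_n$, and
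$$S\setminus U_n\subset w_nB_n.$$

Let $\mathcal A$ be an open cover. We may assume it is finite, since passing to a subcover does not decrease $N_n$. Choose $A_*\in\mathcal A$ and $n_0$ with $B_{n_0}\subset A_*$. Every point of $S$ lies in $w_kA_*$ for all but at most $n_0+b$ values of $k\ge0$.

So $S$ is covered by those sets $\bigcap_{k<n}w_kA_k$, with $A_k\in\mathcal A$, in which at most $n_0+b$ of the $A_k$ differ from $A_*$. Hence
$$N_n(\mathcal A)\le(n\cdot\#\mathcal A)^{n_0+b}.$$
This is polynomial in $n$, so $h(\mathbf w)=0$. ∎

The step of [Mas] that fails is Lemma 2.9, and with it the lower bound, Lemma 2.8. The argument it borrows from [FLP] passes from $S$ to $\mathbb H^2$ using uniform continuity of the single map being iterated. Lemma 5 justifies this passage for tame representatives.

## Appendix: the smoothing in (T)

By Teichmüller's theorem [FM, Chapter 11], the class $g$ contains either a conformal map, which needs no smoothing, or a Teichmüller map $T$ of dilatation $K=e^{2|g|}$. The map $T$ is a local diffeomorphism away from the finitely many zeros of its quadratic differential.

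At a zero of order $m$, in suitable holomorphic coordinates $z$ on source and target, $T$ is the map $\zeta\mapsto\zeta+\beta_0\bar\zeta$. Here $\zeta=z^{(m+2)/2}$ and $\beta_0=(K-1)/(K+1)$. In the conformal coordinate $\log z=r+i\theta$, this is the case $\beta=\beta_0$ of
$$r+i\theta\ \longmapsto\ r+i\theta+\frac{2}{m+2}\log\big(1+\beta e^{-i(m+2)\theta}\big).$$
For constant $\beta\in[0,\beta_0]$, the derivatives of these maps range over a compact set of matrices with positive determinant and dilatation at most $K$.

Replace $\beta$ by a smooth function $\beta(r)\in[0,\beta_0]$ that equals $\beta_0$ outside a small disc about the zero, vanishes near $r=-\infty$, and satisfies $|\beta'|\le\eta$. The derivative of the new map is within $O(\eta)$ of that compact set, and near $z=0$ the new map is $z\mapsto z$.

Do this at each zero, with $\eta$ small. The result is a local diffeomorphism $s(g)$ of $S$, homotopic to $T$, with dilatation at most $e^2K$. It is a covering of degree one, hence a diffeomorphism, and $\kappa(s(g))\le|g|+1$.
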